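\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{summ}[thm]{Summary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\mL}{\mathrm{mod}\text-\Lambda}
\newcommand{\lp}{{}^{\perp}}

\title{Cohomology rings of picture groups \\ in all Dynkin types}
\author{Claude}
\date{Autonomous unpublished manuscript}
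\subjclass[2020]{16G20; 20F55, 20J06}

\begin{document}

\begin{abstract}
Igusa, Todorov and Weyman attached a picture group to each valued Dynkin quiver and computed its cohomology ring in type $A_n$. We compute this ring for every Dynkin type, every orientation and every coefficient ring. The integral cohomology groups are free and depend only on the Dynkin diagram. The ring is independent of the orientation if and only if the diagram has no branch vertex. The method is to identify the cellular cochains of full support with the chains of a flag complex, the complex of hom-orthogonal nonprojective modules.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Lambda$ be a finite dimensional hereditary algebra of finite representation type, with valued quiver $Q$ and Dynkin diagram $\Delta$. In \cite{ITW}, Igusa, Todorov and Weyman defined the picture group $G_0(Q)$ and a finite CW complex $X(Q)$, the picture space, which is a $K(\pi,1)$ for this group \cite{IT17}. Their main theorem computes the ring $H^\ast(G_0(Q))$ in type $A_n$. The answer does not involve the orientation, and they expected the same to be true for every Dynkin diagram. The recent survey \cite{IT25} reports the calculation in type $A_n$, and we know of none for the other types.

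In this paper we compute the ring for all $Q$ (Theorem \ref{main}). It is a direct sum of pieces $H(J)$, one for each full subdiagram $J\subseteq\Delta$, and $H(J)$ is the tensor product of the pieces belonging to the components of $J$. For connected $J$, the group $H(J)$ is free abelian with the following Poincar\'e polynomial $f_J(T)$. Here $\mathsf C_k$ is the $k$-th Catalan number.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c||c|c}
J&f_J&J&f_J\\ \hline
A_{2k}&0&G_2&3T\\
A_{2k-1}&\mathsf C_{k-1}T^k&F_4&6T^2\\
B_n,\ C_n&\binom{n-1}{\lfloor (n-1)/2\rfloor}T^{\lceil n/2\rceil}&E_6&6T^3\\
D_{2k+1}&\binom{2k-1}{k}T^{k+1}&E_7&7T^3+24T^4\\
D_{2k}&(2k-2)\mathsf C_{k-1}T^k+\binom{2k-2}{k-1}T^{k+1}&E_8&T^3+91T^4
\end{array}
\]
So the expectation of \cite{ITW} is correct for the cohomology groups.

For the cohomology ring it fails. In type $A_n$, a product of two classes is zero when their supports are connected and meet or are adjacent. We show that this rule holds in general, with one family of exceptions. When $J$ has type $D_{2k}$, $E_7$ or $E_8$, the piece $H(J)$ occupies two degrees. The degree one class of a vertex $i\in J$ can then multiply the lower degree nontrivially into the upper one, provided that $i$ is neither a sink nor a source of $J$. We give a formula for this product in terms of the almost split sequence starting at the simple module $S_i$.

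As an example, take $\Delta=D_4$. The Betti numbers are $1,4,8,3$ for every orientation. If the branch vertex is a sink or a source, its class annihilates all classes of positive degree. Otherwise it does not. The two rings are not isomorphic, and the same dependence occurs in all types $D_n$ and $E_n$ (Corollary \ref{orient}).

Our tool is the simplicial complex $K(Q)$ whose faces are the sets of pairwise hom-orthogonal \emph{nonprojective} indecomposable modules. Section \ref{s1} identifies $H(\Delta)$ with the reduced homology of $K(Q)$. Section \ref{s2} shows that $K(Q)$ depends only on $\Delta$. Section \ref{s3} computes its homology, by hand in all types, and Section \ref{s4} determines the products.

Several ingredients come from earlier work. The cellular boundary formula is from \cite{ITW}, as is the use of retractions onto subquivers. Lemma \ref{cover} is a module theoretic form of a result of Biane and Josuat-Verg\`es on Bruhat order and the Kreweras complement \cite[\S3.3]{BJ}. Noncrossing partitions of full support, which count the faces of $K(Q)$, were described through an orbit category by Coelho Sim\~oes \cite{CS}, and their cyclic symmetry is studied in \cite{KS}. Finally, $K(Q)$ is a full subcomplex of the canonical join complex of the lattice of torsion classes. Barnard \cite{Ba} found the homotopy types of the canonical join complexes of the Tamari lattices of types $A$ and $B$. The first of these is $K(A_n)$, and our chord diagrams are close to her arc diagrams.

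\section{The picture space and the complex $K(Q)$}\label{s1}

We split the cellular chain complex of $X(Q)$ according to support, and we describe the summand of full support simplicially.

\subsection{Notation}

We identify $\Delta$ with its set of $n$ vertices, and subsets with full subdiagrams. There is an arrow $i\to j$ when $\Ext^1(S_i,S_j)\ne0$. So $S_i$ is projective when $i$ is a sink and injective when $i$ is a source. Cohomology has integer coefficients unless we say otherwise.

We use these standard facts \cite{DR,Ha}. Indecomposable modules are rigid bricks. Two nonisomorphic indecomposables never have nonzero maps in both directions. Submodules of projectives are projective, $\tau$ is left exact, and
\[
\Ext^1(M,N)\cong D\Hom(N,\tau M)\cong D\Hom(\tau^{-1}N,M).
\]
Perpendicular categories are taken with respect to both $\Hom$ and $\Ext^1$. Taking simple objects is a bijection from wide subcategories of $\mL$ to sets of pairwise hom-orthogonal indecomposables. The \emph{rank} of a wide subcategory $\cW$ is its number of simple objects, and $\cW$ is itself the module category of a hereditary algebra of finite type. The maps $\cW\mapsto\lp\cW$ and $\cV\mapsto\cV^\perp$ are inverse bijections, and $\RR^n=\RR\cW\oplus\RR(\lp\cW)$, where $\RR\cW$ is the span of the dimension vectors in $\cW$. See \cite{InT,HK}. We call $\cW$ \emph{sincere} if its support is $\Delta$.

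From \cite[Theorems 2.2.1, 3.2.2 and Proposition 4.2.1]{ITW} and \cite[Theorem 3.1]{IT17} we take the following.
\begin{enumerate}
\item $G_0(Q)$ has a generator $x(\beta)$ for each positive root. For hom-orthogonal $\alpha,\beta$ with $ext(\alpha,\beta)=0$ it has the relation $x(\alpha)x(\beta)=\prod x(r\alpha+s\beta)$. The product is over the roots with $r,s\ge0$, in order of increasing $r/s$.
\item $X(Q)$ is a $K(G_0(Q),1)$ with a $k$-cell for each wide subcategory $\cW$ of rank $k$. The closure $X(\cW)$ of this cell is the picture space of $\cW$. It is the union of the cells of the wide subcategories of $\cW$. The $1$-cells represent the generators.
\item The cell $\cW$ is oriented by an orientation $o$ of $\RR\cW$, and
\begin{equation}\label{bdry}
d[\cW,o]=\sum_M[\cW\cap M^\perp,o_M],\qquad o_M\wedge\undim M=o .
\end{equation}
The sum is over the indecomposables $M$ of $\cW$ which are not projective in $\cW$.
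\end{enumerate}
By its construction, the picture space of a product of categories is the product of their picture spaces. In particular $X(\cT)$ is a torus when $\cT$ is semisimple.

\subsection{Decomposition by support}

Every term $\cW\cap M^\perp$ in \eqref{bdry} has the same support as $\cW$. Indeed, suppose that some simple object of $\cW$ were not a composition factor, in $\cW$, of any object of $\cW\cap M^\perp$. Its projective cover in $\cW$ would lie in $\cW\cap\lp(\cW\cap M^\perp)=\add M$, which is impossible. Therefore the cellular cochain complex is a direct sum
\[
C^\ast(X(Q))=\bigoplus_{J\subseteq\Delta}C^\ast(J),
\]
where $C^\ast(J)$ consists of the cochains which vanish on all cells whose support is not $J$.

Let $s_J:G_0(Q_J)\to G_0(Q)$ be induced by $X(Q_J)\subseteq X(Q)$. Define $r_J:G_0(Q)\to G_0(Q_J)$ by keeping the generators supported in $J$ and sending the others to $1$. This respects the relations, and $r_Js_J$ is the identity. The endomorphisms $e_J=s_Jr_J$ satisfy $e_Ie_J=e_{I\cap J}$.

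\begin{defn}
Let $H(J)\subseteq H^\ast(G_0(Q))$ be the set of classes $u$ such that $e_L^\ast u=u$ for $L\supseteq J$ and $e_L^\ast u=0$ for all other $L$.
\end{defn}

\begin{prop}\label{decomp}
We have $H^\ast(G_0(Q))=\bigoplus_JH(J)$ and $H(I)H(J)\subseteq H(I\cup J)$. The map $r_J^\ast$ identifies the group $H(J)$ of $Q_J$ with the group $H(J)$ of $Q$. The group $H(\Delta)$ is the cohomology of the summand $C^\ast(\Delta)$.
\end{prop}

\begin{proof}
The $e_J^\ast$ are ring endomorphisms with $e_I^\ast e_J^\ast=e_{I\cap J}^\ast$. M\"obius inversion turns them into orthogonal idempotents with images $H(J)$, and the first three assertions follow. Since $r_L^\ast$ is injective, $H(\Delta)$ is the intersection of the kernels of $s_L^\ast$ for $L\neq\Delta$. On cochains, $s_L^\ast$ is the projection onto $\bigoplus_{J\subseteq L}C^\ast(J)$. This gives the last assertion.
\end{proof}

\subsection{The complex $K(Q)$}

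\begin{defn}
The simplicial complex $K(Q)$ has the nonprojective indecomposable modules as vertices. Its faces, including $\emptyset$, are the pairwise hom-orthogonal sets of vertices.
\end{defn}

The projective $P_i$ lies in $\lp\cW$ exactly when $i$ is not in the support of $\cW$. A wide subcategory contains a nonzero projective $\Lambda$-module exactly when one of its simple objects is projective. Hence $F\mapsto F^\perp$ is a bijection from the faces of $K(Q)$ to the sincere wide subcategories, and $F^\perp$ has rank $n-|F|$.

\begin{lem}\label{cover}
Let $F$ be a face and $\cW=F^\perp$. There is a bijection $N\mapsto M$ from the vertices of the link $\lk F$ to the indecomposables of $\cW$ which are not projective in $\cW$. It satisfies
\[
(F\cup N)^\perp=\cW\cap M^\perp,\qquad \undim M\in\RR_{>0}\undim N+\RR F .
\]
\end{lem}

\begin{proof}
Put $\cV=\lp\cW$. The wide subcategories $\cV'\supset\cV$ of rank one higher correspond to the indecomposables $M\in\cW$ by $\cV'^\perp=\cW\cap M^\perp$. Then $\cV'\cap\cW=\add M$ and $\cV=\cV'\cap\lp M$. Let $\nu,\nu_\cW,\nu'$ be the Serre functors of $D^b(\Lambda)$ and of its thick subcategories $D^b(\cW)$ and $D^b(\cV')$. Put $Z=\nu'^{-1}M$. We claim that $\nu Z\cong\nu_\cW M$.

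For $Y\in D^b(\cV)$ we have $\Hom(Y,\nu Z)\cong D\Hom(Z,Y)\cong\Hom(Y,M)=0$. So $\nu Z\in D^b(\cW)$. By Serre duality, neither $\nu Z$ nor $\nu_\cW M$ receives a nonzero map from $D^b(\cW\cap M^\perp)$. So these two indecomposables lie in the same thick subcategory of rank one, and they agree up to shift. Both receive a nonzero map from $M$, and $M$ maps to no other shift of $\nu_\cW M$. This proves the claim.

Now $M$ is nonprojective in $\cW$ if and only if $\nu_\cW M\in(\mL)[1]$. The object $Z$ is a module if $M$ is injective in $\cV'$, and otherwise it lies in $(\mL)[-1]$. So the claim gives:
\begin{center}
$M$ is nonprojective in $\cW$ $\iff$ $M$ is injective in $\cV'$ and $Z$ is not $\Lambda$-projective.
\end{center}
Suppose these conditions hold, and let $N$ be the socle of $M$ in $\cV'$. Since $\cV=\cV'\cap\lp M$, the simple objects of $\cV'$ are $F\cup N$. They form a face because $\cW\cap M^\perp$ is sincere. Conversely, let $F\cup N$ be a face with $N\notin F$, and let it span $\cV'$. The injective hull of $N$ in $\cV'$ lies in $\cW$, so it is the corresponding $M$. Also $Z\in\cV'$, and $\cV'$ contains no nonzero $\Lambda$-projective. Finally, the composition factors of $M$ in $\cV'$ lie in $F\cup N$ and include $N$.
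\end{proof}

It is convenient to grade simplicial chains by the \emph{size} of a face, its number of vertices. For a simplicial complex $L$ we put $h_s(L)=\widetilde H_{s-1}(L;\ZZ)$. Thus $h_0(\{\emptyset\})=\ZZ$.

\begin{thm}\label{chains}
$C^\ast(\Delta)$ is isomorphic to the augmented simplicial chain complex of $K(Q)$. In particular $H^k(\Delta)\cong h_{n-k}(K(Q))$.
\end{thm}

\begin{proof}
Fix an orientation of $\RR^n$. For an ordered face $F=(N_1,\dots,N_s)$, orient $F^\perp$ by the $o_F$ for which $o_F\wedge\undim N_1\wedge\dots\wedge\undim N_s$ is the fixed orientation. By Lemma \ref{cover}, formula \eqref{bdry} becomes
\[
d[F^\perp,o_F]=\sum_{N\in\lk F}[(F\cup N)^\perp,o_{(N,F)}].
\]
This is the simplicial coboundary. So the required isomorphism sends a cochain $c$ to $\sum_Fc[F^\perp,o_F]\cdot F$.
\end{proof}

We use this identification from now on. By Lemma \ref{cover}, a face $F$ is maximal exactly when $F^\perp$ is semisimple.

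\begin{summ}
The cohomology of $G_0(Q)$ is the sum, over all $J\subseteq\Delta$, of the reduced homology groups of the complexes $K(Q_J)$.
\end{summ}

\section{Structure of $K(Q)$}\label{s2}

We describe $K(Q)$ without reference to the orientation, and we collect the rules which will compute its homology. For a disconnected quiver, $K(Q)$ is the join of the complexes of the components. Also $K(A_1)=\{\emptyset\}$. So we assume here that $\Delta$ is connected and $n\ge2$.

\subsection{Orbits of the Serre functor}

We recall the shape of $D^b(\Lambda)$ \cite{DR,Ha}. The indecomposables are the pairs $(i,t)\in\Delta\times\ZZ$, where the parity of $t$ is given by a two-colouring of $\Delta$. We call $i$ the \emph{row}. The irreducible maps are $(i,t)\to(j,t+1)$ for $j$ adjacent to $i$, and
\[
\tau^{-1}(i,t)=(i,t+2),\qquad \nu(i,t)=(i^\ast,t+h-2).
\]
Here $h$ is the Coxeter number and $i\mapsto i^\ast$ is the opposition involution.

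Shift indices so that a given object is $(i,0)$. Let $g(j,t)$ be the dimension of $\Hom((i,0),(j,t))$, divided by the geometric mean of the dimensions of the two endomorphism rings. Then $g(j,t)=0$ unless $0\le t\le h-2$. In that range $g$ is determined by $g(j,0)=\delta_{ij}$ and the mesh relation
\begin{equation}\label{mesh}
g(j,t+1)=\sum_{k\text{ adjacent to }j}\sqrt{d_{jk}d_{kj}}\;g(k,t)-g(j,t-1),
\end{equation}
where $(d_{jk},d_{kj})$ is the valuation of the edge.

We say that the $\nu$-orbits of indecomposables $M,N$ \emph{conflict} if $\Hom(M,\nu^kN)\ne0$ for some $k$. Otherwise they are \emph{compatible}. This relation is symmetric by Serre duality, and every orbit conflicts with itself.

\begin{prop}\label{indep}
$K(Q)$ is the complex of pairwise compatible $\nu$-orbits. Hence it depends only on $\Delta$, and we write it as $K(\Delta)$.
\end{prop}

\begin{proof}
The functor $\nu$ sends projective modules to injective modules, and it sends a nonprojective indecomposable $M$ to $\tau M[1]$. It increases $t$, so no orbit stays in one shift of $\mL$ forever, in either direction. Hence each orbit contains exactly one nonprojective module.

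Let $M,N$ be nonprojective indecomposables. For $k\ge1$, the objects $\nu^kM$ and $\nu^kN$ lie in positive shifts of $\mL$. So $\Hom(M,\nu^kN)=0$ for $k<0$, and by duality also for $k>1$. For $k=0,1$ we get $\Hom(M,N)$ and $D\Hom(N,M)$. The last assertion follows from \eqref{mesh}.
\end{proof}

\begin{lem}\label{links}
\begin{enumerate}
\item The link of a vertex in row $i$ is isomorphic to $K(\Delta\setminus i)$.
\item Let $i$ be a leaf with neighbour $j$. A vertex conflicts with $(j,t)$ if and only if it conflicts with $(i,t-1)$ or with $(i,t+1)$.
\item Let $r\ge3$. Suppose that $\Delta\setminus r$ has a component $1-2-\cdots-(r-1)$ of type $A_{r-1}$, attached to $r$ at $r-1$. In the link of a vertex in row $r$, the corresponding join factor $K(A_{r-1})$ has $r-1-\ell$ vertices from row $\ell$, for $1\le\ell\le r-2$. Those from row $1$ form a simplex.
\end{enumerate}
\end{lem}

\begin{proof}
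(1) After changing the heart of $D^b(\Lambda)$, we may assume that $i$ is a source and that the vertex is the simple injective $S_i$. We may choose the remaining arrows freely. The link consists of the nonprojective modules not supported at $i$. As $i$ is a source, such a module is projective over $Q\setminus i$ exactly when it is projective over $Q$.

(2) There is an almost split triangle $X\to Y^e\to X'$ with $X=(i,t-1)$, $Y=(j,t)$ and $X'=(i,t+1)$. If $\Hom(Y,Z)\neq0$, then $X$ or $X'$ maps nontrivially to $Z$. Conversely, $X$ conflicts with $Y$, and a nonzero map from $X$ to any other indecomposable factors through $Y^e$. The argument for $X'$ is dual.

(3) In the proof of (1), orient the path towards $1$. The factor consists of the interval modules $[a,b]$ with $2\le a\le b\le r-1$, and $[a,b]=\tau^{1-a}P_{b-a+1}$. Those in row $1$ are simple.
\end{proof}

In the situation of (3) we say that row $r$ has \emph{depth} $r$. The link of a vertex of depth $3$ is a cone whose apex lies in a leaf row.

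\subsection{Flag complexes}

Let $L$ be the complex of pairwise compatible sets for some conflict relation. The formula $p(L)=\sum b_sq^s$ will mean that $h_s(L)$ is \emph{free} of rank $b_s$ for all $s$. Cones have $p=0$, and $p$ is multiplicative for joins. For a vertex $v$ there is an exact sequence
\[
h_s(\lk v)\to h_s(L\setminus v)\to h_s(L)\to h_{s-1}(\lk v)\to h_{s-1}(L\setminus v).
\]
It gives the first three of the following well-known rules; compare \cite{Ad}.
\begin{enumerate}
\item[(R1)] A vertex with acyclic link can be deleted without changing the homology.
\item[(R2)] Suppose that $u\ne v$ and that every vertex in conflict with $u$ is in conflict with $v$. Then $\lk v$ lies in a cone with apex $u$ inside $L\setminus v$. So $p(L)=p(L\setminus v)+q\,p(\lk v)$.
\item[(R3)] If $v$ is the only other vertex in conflict with $u$, then $p(L)=q\,p(\lk v)$. We say that $u$ \emph{hangs on} $v$.
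\item[(R4)] Let $B$ be a set of vertices. For a face $\sigma\subseteq B$, let $L_\sigma$ be the full subcomplex on the vertices outside $B$ which are compatible with all of $\sigma$. Filter the faces $F$ by $|F\cap B|$. This gives a spectral sequence from $\bigoplus_\sigma h_{s-|\sigma|}(L_\sigma)$ to $h_s(L)$, whose differentials lower $s$ by one and also lower $|\sigma|$. When no differential is possible, $p(L)=\sum_\sigma q^{|\sigma|}p(L_\sigma)$.
\end{enumerate}
By (R3), if the conflict graph is a path with $3k+1$ vertices, then $p=0$. For a path with $3k-1$ or $3k$ vertices, $p=q^k$. Deleting one vertex, we find that cycles with $5$, $10$ and $14$ vertices give $q^2$, $q^3$ and $q^5$.

\begin{summ}
The complex $K(Q)$ can be read off from the mesh relation, and its links are complexes of the same kind.
\end{summ}

\section{Homology of $K(\Delta)$}\label{s3}

We show that $T^np(K(\Delta))|_{q=1/T}$ is the polynomial $f_\Delta$ of the Introduction.

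\subsection{Classical types}

Put $m=n-1$ in types $A_n,B_n,C_n$ and $m=n-2$ in type $D_n$.

In type $A_n$ with straight orientation, the vertices are the intervals $[a,b]\subseteq[1,m]$. Two of them are compatible exactly when they are disjoint, or nested with no common endpoint. Place $m$ points around a disk. Draw $[a,a]$ as a \emph{dot} at $a$, and draw $[a,b]$ with $a<b$ as a \emph{chord} from $a$ to $b$. Then compatible means disjoint.

In the other types $h-2=2m$. Number the rows $1,\dots,m$ along the path which starts at a leaf and ends at the branch vertex, or at the first vertex of the double edge. The remaining one or two rows are the \emph{last rows}. For $r\le m$, write the object $(r,t)$ as the interval $[a,b]$ with $r=b-a+1$ and $t=a+b$. Then $\nu[a,b]=[a+m,b+m]$. Solving \eqref{mesh} gives the following.
\begin{itemize}
\item $\Hom([a,b],[c,d])\ne0$ if and only if $a\le c\le b\le d$ or $c\le a+m\le d\le b+m$.
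\item $[a,b]$ maps nontrivially to an object of a last row with $t=2c+m$ if and only if $a\le c\le b$.
\item In types $B_n$ and $C_n$, all objects of the last row conflict. In type $D_n$, colour the objects of the last rows red and blue, alternating along each row and with different colours at the same $t$. Then two of them conflict if and only if they have the same colour.
\end{itemize}
So we place the points of $\ZZ/m$ around a \emph{punctured} disk. Intervals are dots and chords as before, the chord $[a,b]$ separating the points between $a$ and $b$ from the puncture. An object of a last row with $t=2c+m$ is a \emph{ray} from $c$ to the puncture. Rays have one colour in types $B_n,C_n$ and two in type $D_n$. Two rays are compatible when their colours differ. Any other two vertices are compatible when they can be drawn disjointly.

For a compatible set of chords $\mu$, call a point \emph{free} if it is not an endpoint of $\mu$. Call a free point \emph{exposed} if a ray can be drawn from it without crossing $\mu$. In type $A_n$ no point is exposed.

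\begin{defn}
A face is \emph{special} if it is one of the following:
\begin{enumerate}
\item a set of chords with no free point;
\item a set of chords with exactly one free point, which is exposed, together with the dot at that point;
\item in type $D_n$, a set of chords with exactly two free points, both exposed, together with a red ray at one and a blue ray at the other.
\end{enumerate}
\end{defn}

Special faces are maximal. Indeed every point is used, and a special face which has a ray has rays of both colours.

\begin{prop}\label{classical}
In the classical types $h_\ast(K(\Delta))$ is free, and a class is determined by its coefficients on the special faces. These coefficients may be prescribed arbitrarily. The resulting polynomial $f_\Delta$ is the one in the Introduction.
\end{prop}

\begin{proof}
It suffices to show that the complex obtained by removing the special faces is acyclic. Filter it as in (R4), with $B$ the set of chords. The complex $L_\mu$ consists of the dots and rays which can be added to $\mu$. Let $e$ be the number of free points.

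If some free point is not exposed, then $L_\mu$ is a cone on its dot. Suppose that all free points are exposed. If $e$ exceeds the number of colours, then for each choice of rays the available dots form a nonempty simplex. So $L_\mu$ is acyclic by (R4). Three cases remain.
\begin{itemize}
\item If $e=0$, then $L_\mu=\{\emptyset\}$, and its one face is removed.
\item If $e=1$, then $L_\mu$ is an isolated dot together with a simplex of rays, and the dot is removed.
\item If $e=2$ in type $D_n$, then $L_\mu$ consists of two triangles joined by three edges, and two of these edges are removed.
\end{itemize}
What is left is acyclic in each case.

We count the special faces. Those of the first kind exist for $m$ even and have size $m/2$. There are $\mathsf C_{m/2}$ of them in type $A_n$. In the other types there are $(m/2+1)\mathsf C_{m/2}=\binom m{m/2}$, since the puncture may lie in any region. Those of the second kind exist for $m$ odd and have size $(m+1)/2$. They number $m\mathsf C_{(m-1)/2}=\binom m{(m-1)/2}$. Those of the third kind exist for $m$ even and have size $m/2+1$. They number $m\sum_{i+j=m/2-1}\mathsf C_i\mathsf C_j=m\mathsf C_{m/2}$. A face of size $s$ gives degree $n-s$.
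\end{proof}

Since maximal faces correspond to semisimple subcategories, we obtain:

\begin{cor}\label{tori}
In the classical types, a class in $H(\Delta)$ is zero if it vanishes on the fundamental class of every torus $X(\cT)$ with $\cT$ sincere and semisimple.\qed
\end{cor}

\subsection{Exceptional types}

In type $G_2$ there are four vertices, all isolated by Lemma \ref{links}(1). So $p(K(G_2))=3q$.

In type $F_4$, let $x,y$ be the two leaves. In type $E_n$, let $x$ be the end of a longest arm and $z$ the end of the shortest arm. In types $E_7,E_8$, let $y$ be the end of the arm of length two. Let $x',y'$ be the neighbours of $x,y$. We write $x_t$ for the vertex $(x,t)$, and similarly for the other rows. We shift all indices together whenever convenient.

The following table is obtained from \eqref{mesh}. It lists the differences of indices, up to sign, at which two vertices in leaf rows conflict. In type $E_6$ the functor $\nu$ exchanges the two long arms. So $x_t$ and $x'_t$ have period $20$, while $z_t$ has period $10$.
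\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
&\text{period}&xx&xy&xz&yy&yz&zz\\ \hline
F_4&10&0,4&3&&0,4&&\\
E_6&20,\ 10&0,6&&3\ (\mathrm{mod}\ 10)&&&0,4\\
E_7&16&0,8&5&4,8&0,6&3,7&0,4,6,8\\
E_8&28&0,10&6,12&5,9,13&0,6,10,12&3,7,9,11,13&0,4,6,\dots,14
\end{array}
\]
The conflicts of $x'_t$ and $y'_t$ follow from Lemma \ref{links}(2).

\begin{prop}
$p(K(F_4))=6q^2$.
\end{prop}

\begin{proof}
Both inner rows have depth $3$, so we delete them by (R1). Apply (R4) with $B$ the row $y$. The conflict graph of $L_\emptyset$ is a $5$-cycle, which gives $q^2$. For $\sigma=\{y_0\}$ it is the path $x_1,x_5,x_{-1}$. So each of the five single vertices contributes $q\cdot q$. The only other faces in $B$ are the translates of $\{y_{-1},y_1\}$, for which $L_\sigma$ is the point $x_0$.
\end{proof}

\begin{prop}\label{E6}
Every full subcomplex $L\subseteq K(E_6)$ which contains the leaf rows has $p(L)=6q^3$.
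\end{prop}

\begin{proof}
Delete the branch row, which has depth $3$. Of the remaining vertices, $x'_0$ is compatible only with $x_{\pm3},x_{\pm9},z_0$ and $x'_{10}$. Apply (R4) with $B$ the part of row $x'$ which lies in $L$. For $\sigma=\{x'_0\}$, the vertex $x_9$ hangs on $x_3$, whose link is the point $x_{-9}$. For $\sigma=\{x'_0,x'_{10}\}$, the complex $L_\sigma$ is the point $z_0$. So row $x'$ can be deleted.

Now let $B$ be the row $z$. The conflict graph of $L_\emptyset$ is a $10$-cycle, which gives $q^3$. For $\sigma=\{z_0\}$ it consists of the two paths $x_1,x_{-5},x_9$ and $x_{-1},x_5,x_{-9}$. So each of the five single vertices contributes $q\cdot q^2$. The only other faces in $B$ are the translates of $\{z_{-1},z_1\}$, for which $L_\sigma$ is the edge $\{x_0,x_{10}\}$.
\end{proof}

\begin{prop}\label{E78}
$p(K(E_7))=24q^3+7q^4$ and $p(K(E_8))=91q^4+q^5$.
\end{prop}

\begin{proof}
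\emph{Step 1: row $x'$.} Delete the vertices $x'_t$ one at a time, using (R2) with $u=x_{t-1}$. By Lemma \ref{links}(1), the link at each stage is $K(D_5)$ in type $E_7$ and $K(E_6)$ in type $E_8$, with some other vertices $x'_s$ removed. We claim that removing these does not change its homology.

In type $E_7$, the vertices compatible with $x'_0$ are
\[
x_{\pm3},\ x_{\pm5},\ y_0,\ y_{\pm2},\ y_8,\ z_{\pm1},\ x'_{\pm4},\ y'_{\pm1},
\]
together with some of depth $3$. The only one in this list which is compatible with $x'_4$ is $y_2$. If a vertex of depth $3$ is compatible with $x'_0$ and $x'_4$, then so is the apex of its link, and this apex must be $y_2$. Hence $\lk\{x'_0,x'_4\}$ is a cone. The same holds for $x'_{-4}$, which conflicts with $x'_4$. So the claim follows from (R1). Since $p(K(D_5))=3q^2$, the row contributes $8\cdot3q^3$.

In type $E_8$, let $x'_s$ be a vertex of $\lk x'_0\cong K(E_6)$. Its link there equals the link of the edge $\{x_{s-1},x_{s+1}\}$. Faces of $K(E_6)$ have size at most $5$, so this link has no face of size $4$. But the links $K(D_5)$ and $K(A_5)$ of the vertices in the leaf rows of $K(E_6)$ do have such faces. So $x'_s$ is not in a leaf row of $K(E_6)$, and the claim follows from Proposition \ref{E6}. The row contributes $14\cdot6q^4$.

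\emph{Step 2: depths $3$ and $4$.} Delete the rows of depth $3$. In type $E_8$, also delete the row of depth $4$. This is allowed because, with row $x'$ gone, Lemma \ref{links}(3) shows that each of its links is a join with an edge. The rows $x,y,z,y'$ remain.

\emph{Step 3: row $y'$.} Its vertices conflict pairwise. In type $E_7$, the link of $y'_0$ now has vertices $x_0,x_{\pm2},x_8,y_{\pm3},z_0$. Here $x_0$ hangs on $x_8$, whose link is the simplex $\{x_{\pm2}\}$. In type $E_8$ the vertices are $x_{\pm1},x_{\pm3},x_{\pm9},y_{\pm3},z_0$. Here $x_1$ hangs on $x_{-9}$, whose link is the simplex $\{x_{-1},x_{\pm3}\}$. So the row can be deleted.

\emph{Step 4: row $z$.} Use (R4). Up to translation, the nonempty faces in this row are $\{z_0\}$ and $\{z_{-1},z_1\}$. For the second, $L_\sigma$ is the simplex $\{x_{\pm1},y_0\}$ in type $E_7$ and the simplex $\{x_0,x_{\pm2},y_0\}$ in type $E_8$.

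For the first, in type $E_7$ the vertices of $L_\sigma$ are $x_0,x_{\pm2},x_{\pm6},y_{\pm1},y_{\pm5}$. Apply (R3) to $x_2$ hanging on $x_{-6}$, and then to $x_{-2}$ hanging on $x_6$. The point $x_0$ is left. In type $E_8$ the vertices are $x_{\pm1},x_{\pm3},x_{\pm7},x_{\pm11},y_{\pm1},y_{\pm5}$. Apply (R3) to $x_3$ hanging on $x_{-7}$, and then to $x_{-3}$ hanging on $x_7$. The simplex $\{x_{\pm1}\}$ is left. So this row can also be deleted.

\emph{Step 5: rows $x$ and $y$.} Use (R4) with $B$ the row $y$.

In type $E_7$, the conflict graph on $B$ is an $8$-cycle. Each $x_t$ conflicts with the two ends of one edge of this cycle, and this identifies row $x$ with the set of edges. Two edges conflict when they are opposite. The vertices of $L_\sigma$ are the edges which do not meet $\sigma$. So $L_\sigma$ is a cone unless this set of edges is invariant under the half turn. The set determines $\sigma$ unless it is empty, so invariance forces $\sigma$ itself to be invariant. There are seven invariant faces: the empty face, four opposite pairs and two alternating quadruples. Each has $p(L_\sigma)=q^{4-|\sigma|}$. The total is $7q^4$.

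In type $E_8$, take all indices even. Label $x_t$ by $3t/2\in\ZZ/14$ and $y_t$ by $3t/2+7$. Then the $x$'s conflict at differences $\pm1$, and the $y$'s conflict at differences $\pm1,\pm4,\pm5$. An $x$ and a $y$ conflict at differences $\pm2,\pm3$. Up to translation, the faces in $B$ are as follows.
\[
\begin{array}{c|l|c}
\sigma&\text{conflict graph of }L_\sigma&p(L_\sigma)\\ \hline
\emptyset&\text{a $14$-cycle}&q^5\\
\{0\}&\text{has the path $4,5,\dots,10$ as a component}&0\\
\{0,2\},\ \{0,2,8\}&\text{$1$ is isolated}&0\\
\{0,3\},\ \{0,3,6\}&\text{$13$ is isolated}&0\\
\{0,6\}&\text{$10$ is isolated}&0\\
\{0,7\}&\text{the two paths $13,0,1$ and $6,7,8$}&q^2
\end{array}
\]
The face $\{0,7\}$ has seven translates. No differential is possible, because the class of size $5$ has $\sigma=\emptyset$. The total is $7q^4+q^5$.

Adding the contributions of Steps 1 and 5 proves the proposition.
\end{proof}

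\begin{summ}
For connected $\Delta$, the group $H(\Delta)$ is free with Poincar\'e polynomial $f_\Delta$. In the classical types it is detected by tori.
\end{summ}

\section{Cup product structure}\label{s4}

By Proposition \ref{decomp}, a product of classes in $H(I)$ and $H(J)$ can be computed in the subquiver on $I\cup J$. So in the first two subsections we assume that $\Delta$ is connected and $n\ge2$. We use the convention $(u\times v)(e\times e')=u(e)v(e')$ for cellular cochains.

\subsection{Multiplication by the class of a vertex}

Fix $i\in\Delta$ and put $S=S_i$. Let $\lambda_i$ be the generator of $H(\{i\})$. Its cocycle is $1$ on the $1$-cell $\add S$, oriented by $\undim S$, and $0$ on all other $1$-cells.

\begin{lem}\label{rel}
If $v\lambda_i\in H(\Delta)$, then $v\lambda_i$ is represented by a cycle of $K(Q)$ all of whose vertices lie in $\lp S$.
\end{lem}

\begin{proof}
The cells $\cW$ with $S\notin\cW$ form a subcomplex $Y$, and $\lambda_i$ comes from $H^1(X(Q),Y)$. So $v\lambda_i$ also comes from relative cohomology, and it is represented by a cocycle which vanishes on $Y$. The component of this cocycle in $C^\ast(\Delta)$ represents the same class and still vanishes on $Y$. Finally, $S\in F^\perp$ means $F\subset\lp S$.
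\end{proof}

\begin{prop}\label{sink}
If $i$ is a sink or a source and $v\lambda_i\in H(\Delta)$, then $v\lambda_i=0$.
\end{prop}

\begin{proof}
We find a vertex which is compatible with every nonprojective indecomposable $M\in\lp S$. The cycle of Lemma \ref{rel} then lies in a cone.

If $i$ is a source, then $S$ is simple injective, and $S$ is such a vertex. If $i$ is a sink, take $\tau^{-1}S$. We have $\Hom(\tau^{-1}S,M)\cong D\Ext^1(M,S)=0$. Any map $M\to\tau^{-1}S$ lifts to the middle term of the almost split sequence. This term is projective, since $S$ is simple projective. So the map is zero.
\end{proof}

Suppose now that $i$ is neither a sink nor a source. Then $S$ is neither projective nor injective, and there is an almost split sequence
\[
0\to S\to E\to S'\to0 .
\]

\begin{lem}\label{AR}
Proper submodules of $S'$ are projective, and so are submodules of $E$ which do not contain $S$. The module $E$ is indecomposable. In $K(Q)$, the pair $\{S,S'\}$ is an edge, $E$ is a vertex, and $\lk E=\lk\{S,S'\}$.
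\end{lem}

\begin{proof}
If $N\subsetneq S'$, then $\tau N\subseteq S$. Equality would make $S'$ a summand of $N$, so $\tau N=0$ and $N$ is projective. A submodule of $E$ not containing $S$ embeds in $S'$. It does so properly, since the sequence does not split.

Suppose $E=E_1\oplus E_2$ with both summands nonzero. Then $S$ maps injectively to each summand. So $E_2$ does not contain the submodule $S\subset E$, and $E_2$ is projective. This makes $S$ projective, a contradiction.

The modules $S,S',E$ are not projective. We have $\Hom(S,S')=0$ by the first assertion, and $\Hom(S',S)=0$ since $S$ is rigid. The equality of links is Lemma \ref{links}(2).
\end{proof}

We write $\ast$ for the concatenation of ordered faces, extended bilinearly.

\begin{thm}\label{formula}
Let $i$ be neither a sink nor a source. Let $v\in H(\Delta)$ be represented by a cycle
\[
[S,S']\ast w+(\text{faces not containing both $S$ and $S'$})
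\]
of $K(Q)$. Then $v\lambda_i$ is represented by the cycle $([E]-[S])\ast w$.
\end{thm}

\begin{proof}
The chain $w$ is a cycle of $\lk\{S,S'\}=\lk E$. Represent $v\lambda_i$ by a cycle $c$ as in Lemma \ref{rel}. Write $c=[E]\ast w'+c'$, where $E$ does not occur in $c'$. Then $w'$ is also a cycle of $\lk E$. We show that $c$ is homologous to $([E]-[S])\ast w'$, and then that $w'$ is homologous to $w$ in $\lk E$.

\emph{Step 1.} Let $F\subset\lp S$ be a face with $E\notin F$. We claim that $F$ lies in the star of $S$ or in the star of $S'$. If not, some $M\in F$ conflicts with $S$ and some $M'\in F$ conflicts with $S'$.

Since $\Hom(M,S)=0$, there is an embedding $S\to M$. It is not split, so it extends to $E\to M$. Since $\Hom(S',M')\cong D\Ext^1(M',S)=0$, there is a nonzero map $M'\to S'$. It lifts to $M'\to E$. The image of this lift is not projective, so it contains $S$ by Lemma \ref{AR}. Therefore the composite $M'\to E\to M$ is nonzero. This forces $M'=M$ and makes the composite invertible. So $M=E$, a contradiction.

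The two stars are cones. They meet in the star of $\{S,S'\}$, which is also a cone. So their union is acyclic. It contains the cycle $c-([E]-[S])\ast w'=c'+[S]\ast w'$, which is therefore a boundary.

\emph{Step 2.} Put $\cU=\{S,S'\}^\perp$. Both $S$ and $\cU$ lie in $E^\perp$. Let $U\ne S$ be an indecomposable of $E^\perp$. Applying $\Hom(-,U)$ to the almost split sequence gives
\[
\Hom(S',U)=0=\Ext^1(S,U),\qquad \Hom(S,U)\cong\Ext^1(S',U)\cong D\Hom(U,S).
\]
There cannot be nonzero maps in both directions between $S$ and $U$, so all of these groups vanish. Also $\Ext^1(U,S)\cong D\Hom(S',U)=0$. Thus $E^\perp=\cU\times\add S$ and $X(E^\perp)=X(\cU)\times S^1$.

On this subcomplex, $\lambda_i$ is the class of the circle. So $v\lambda_i$ restricts to $(v|_{X(\cU)})\times\lambda_i$. It follows that on $X(\cU)$ the cocycle
\[
[\cW,o]\longmapsto c[\cW\times\add S,\ o\wedge\undim S]
\]
is cohomologous to the restriction of the cocycle of $v$. This remains true after projecting to the summand of cochains on sincere cells.

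Let $\cW\subseteq\cU$ be sincere. Then $\lp\cW$ contains $S$ and $S'$ and no nonzero projective. So $S$ and $S'$ are simple objects of $\lp\cW$, by Lemma \ref{AR}. Hence the sincere cells of $X(\cU)$ are the $\cW=(F\cup\{S,S'\})^\perp$ with $F$ a face of $\lk E$. The summand in question is thus the chain complex of $\lk E$. In it, the restriction of $v$ is $w$.

A face $F$ of $\lk E$ lies in $\lp S$, because it is compatible with $S$ and $S'$. Comparing ranks, we get $(F\cup E)^\perp=\cW\times\add S$. Since $\undim E=\undim S+\undim S'$, we have $o_{(E,F)}=o_{(S,S',F)}\wedge\undim S$. So the other cocycle is $w'$, and $w'$ is homologous to $w$.
\end{proof}

\begin{eg}\label{D4}
The complex $K(D_4)$ consists of two triangles joined by three edges, together with two isolated vertices. The isolated vertices form the branch row. Suppose that the branch vertex $i$ is neither a sink nor a source. Since $E$ is indecomposable, $S$ lies in a leaf row and $E$ lies in the branch row. So $\lk\{S,S'\}=\{\emptyset\}$, and $\{S,S'\}$ is one of the three joining edges. It occurs with coefficient $1$ in a cycle, which represents a class $v\in H^2(\Delta)$. Then $v\lambda_i\in H^3(\Delta)$ is represented by $[E]-[S]$. This is nonzero because $E$ is isolated.
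\end{eg}

\subsection{Products which vanish}

\begin{prop}\label{vanish}
Let $I,J$ be connected with $I\cup J=\Delta$. Let $u\in H(I)$ and $v\in H(J)$ be homogeneous with $uv\ne0$. Then, after possibly exchanging the factors, $I$ is a single vertex, $J=\Delta$ has type $D_{2k}$, $E_7$ or $E_8$, and $v$ has degree $k$, $3$ or $3$ respectively.
\end{prop}

\begin{proof}
If $J=\Delta$, then $H(\Delta)$ is nonzero in two different degrees. The table of the $f_J$ shows that $\Delta$ and $v$ are as stated and that $\deg u=1$. In a simply laced diagram, this makes $I$ a single vertex. So we assume that $I$ and $J$ are proper, and we derive a contradiction.

Define the \emph{excess} of $u$ to be $\varepsilon(u)=2\deg u-|I|$. Then
\[
\varepsilon(uv)=\varepsilon(u)+\varepsilon(v)+|I\cap J| .
\]
By the table, the excess of a nonzero class with connected support is as follows.
\[
\begin{array}{c|c|c|c|c}
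A_{2k-1},\,B_{2k+1},\,C_{2k+1},\,D_{2k+1}&B_{2k},\,C_{2k},\,G_2,\,F_4,\,E_6&D_{2k}&E_7&E_8\\ \hline
1&0&0,\,2&-1,\,1&-2,\,0
\end{array}
\]
The support of a class of excess $\le0$ contains the multiple edge of $\Delta$ or its subdiagram $D_4$. So if both $u$ and $v$ have excess $\le0$, then $|I\cap J|\ge2$ in the first case and $|I\cap J|\ge4$ in the second. This gives $\varepsilon(uv)\ge4$ in type $D_n$ and $\varepsilon(uv)\ge2$ in the other types, which is too large. We may therefore assume that $\varepsilon(v)\ge1$.

\emph{Exceptional types.} In types $G_2,F_4,E_6$ we get $\varepsilon(uv)\ge1$, which is too large. In type $E_7$ we need $\varepsilon(u)=0$ and $I\cap J=\emptyset$. The complement of $D_4$ is disconnected, so $I$ is $D_6$ or $E_6$, and $J$ is a leaf. In type $E_8$ we need $\varepsilon(u)=-1$ and $I\cap J=\emptyset$. So $I=E_7$, and $J$ is again a leaf. A leaf is a sink or a source, so $uv=0$ by Proposition \ref{sink}.

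\emph{Classical types.} By Corollary \ref{tori}, the class $uv$ is nonzero on some torus $X(\cT)$. The dimension vectors of the simple objects of $\cT$ are pairwise orthogonal roots. By the product formula on a torus, they split into sets $R_1,R_2$ such that $u$ is nonzero on the subtorus of $R_1$ and $v$ is nonzero on the subtorus of $R_2$.

The class $u$ is pulled back along $r_I$, which kills the generators not supported in $I$. So all roots of $R_1$ are supported in $I$. The class $u$ also vanishes on cells whose support is a proper subset of $I$. Hence $R_1$ has support exactly $I$. Likewise $R_2$ has support exactly $J$.

If $I\cap J=\emptyset$, choose an edge joining $I$ to $J$. Choose a root in $R_1$ and a root in $R_2$ whose supports contain its two ends. Their inner product is negative, a contradiction.

If $I\cap J\ne\emptyset$, then $\varepsilon(uv)\ge2$. So $\Delta=D_n$, $\varepsilon(u)=0$, $\varepsilon(v)=1$ and $|I\cap J|=1$. Take the simple roots to be $e_a-e_{a+1}$ for $a<n$, and $e_{n-1}+e_n$. Then $J=\{1,\dots,r\}$ and $I=\{r,\dots,n\}$, with $r\ge3$ odd. The set $R_2$ consists of $(r+1)/2$ orthogonal roots $e_a-e_b$ with $b\le r+1$. So it pairs off the indices $1,\dots,r+1$. It cannot pair $r$ with $r+1$, since $r-1$ would then be missing from its support. Thus $R_2$ contains a root $e_a-e_r$ with $a<r$. But $R_1$ contains a root $e_r\pm e_b$ with $b>r$, and these two roots are not orthogonal.
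\end{proof}

\subsection{Cohomology of $G_0(Q)$}

We can now state the complete answer.

\begin{thm}\label{main}
Let $Q$ be any valued Dynkin quiver, with diagram $\Delta$. Then
\[
H^\ast(G_0(Q);\ZZ)=\bigoplus_{J\subseteq\Delta}H(J),
\]
and the following hold.
\begin{enumerate}
\item For connected $J$, the group $H(J)$ is free abelian, with the Poincar\'e polynomial $f_J$ given in the Introduction.
\item If $J$ has components $J_1,\dots,J_m$, then cup product is an isomorphism
\[
H(J_1)\otimes\dots\otimes H(J_m)\cong H(J).
\]
\item Suppose that $I$, $J$ and $I\cup J$ are connected. The product of homogeneous classes $u\in H(I)$ and $v\in H(J)$ is zero, except possibly in the following case, up to exchanging the factors:
\begin{itemize}
\item $J$ has type $D_{2k}$, $E_7$ or $E_8$, and $v$ has degree $k$, $3$ or $3$ respectively;
\item $I=\{i\}$, where $i\in J$ is neither a sink nor a source of $Q_J$.
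\end{itemize}
\item In that case, $v\lambda_i$ is given by Theorem \ref{formula} applied to $Q_J$.
\end{enumerate}
Together with graded commutativity, these rules determine all products. For every commutative ring $A$ we have $H^\ast(G_0(Q);A)\cong H^\ast(G_0(Q);\ZZ)\otimes A$ as rings.
\end{thm}

\begin{proof}
The decomposition is Proposition \ref{decomp}. Part (1) follows from Theorem \ref{chains} and Section \ref{s3}. For (2), note that $X(Q_J)=\prod X(Q_{J_a})$ and $C^\ast(J)=\bigotimes C^\ast(J_a)$. By (1) the K\"unneth formula has no torsion terms.

For (3) and (4) we pass to the subquiver on $I\cup J$. If this is a single vertex, its picture space is a circle and the product is zero. Otherwise we apply Propositions \ref{vanish} and \ref{sink} and Theorem \ref{formula}.

Consider any product of classes with connected supports. Either it is a tensor as in (2), or two of its factors can be combined by (3) and (4). So all products are determined, by induction on the number of factors. The last assertion holds because the cohomology is finitely generated and free.
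\end{proof}

\begin{cor}\label{orient}
The groups $H^k(G_0(Q);\ZZ)$ are free and depend only on $\Delta$. The graded ring $H^\ast(G_0(Q);\ZZ)$ is the same for all orientations of $\Delta$ if and only if $\Delta$ has no component of type $D$ or $E$.
\end{cor}

\begin{proof}
The first statement follows from (1) and (2). If there is no component of type $D$ or $E$, the exception in (3) never occurs, and the description of the ring does not involve the orientation.

Suppose that there is such a component, and let $H^+$ be the ideal of classes of positive degree. If every vertex of $Q$ is a sink or a source, the exception again never occurs. Then $(H^+)^2$ is the sum of the $H(J)$ with at least two components. Now choose an orientation in which a branch vertex is neither a sink nor a source. Then $(H^+)^2$ contains this sum. By Example \ref{D4}, it also contains a nonzero element of $H^3(J)$ for a connected $J$ of type $D_4$. So the rank of $(H^+)^2$ in degree $3$ is different for the two orientations.
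\end{proof}

\begin{eg}
The Poincar\'e polynomial of $G_0(Q)$ is $\sum_J\prod_af_{J_a}$. It gives these Betti numbers.
\[
\begin{array}{c|ccccc}
\Delta&b_0&b_1&b_2&b_3&b_4\\ \hline
G_2&1&5\\
F_4&1&5&13\\
D_4&1&4&8&3\\
D_5&1&5&12&8\\
D_6&1&6&17&30&10\\
E_6&1&6&17&25\\
E_7&1&7&23&59&42\\
E_8&1&8&30&83&180
\end{array}
\]
The Euler characteristic provides a check, since the cells of $X(Q)$ are counted by the Narayana numbers. For $E_8$,
\[
1-120+1540-6120+9518-6120+1540-120+1=120=1-8+30-83+180 .
\]
\end{eg}

\begin{summ}
Section \ref{s4} finds all cup products. The only ones with no analogue in type $A_n$ come from almost split sequences, and they make the ring depend on the orientation in types $D$ and $E$.
\end{summ}

\end{document}
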